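# Continuous Windows for Gabor Bases Arising From Irrational Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The amalgam Balian–Low theorem states that a continuous window with summable decay cannot generate a Gabor basis along a rectangular lattice. We show that the theorem does not extend to general lattices. In every dimension $d\ge2$ we construct a continuous function of compact support whose time-frequency shifts along an explicit lattice form an orthonormal basis for $L^2(\mathbb R^d)$. The function may be taken Hölder continuous of every order below $1/2$, and no order above $1/2$ is possible. For $d=1$ we obtain a classification: the theorem holds for a lattice of critical density if and only if the lattice contains a non-trivial pure modulation. We also find the best pointwise decay which the window of an orthonormal lattice basis on the line can share with its Fourier transform.

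## 1. Introduction

Let $g\in L^2(\mathbb R^d)$, and write $e(u):=e^{2\pi iu}$. For $z=(t,\omega)\in\mathbb R^{2d}$ we use the unitary operator
$$
\pi(z)g(x):=e(\omega\cdot x-t\cdot\omega/2)\,g(x-t).\tag{1.1}
$$
Then $\pi(z)^*=\pi(-z)$, and
$$
\pi(z)\pi(z')=e([z,z']/2)\,\pi(z+z'),\qquad [z,z']:=\omega\cdot t'-\omega'\cdot t.\tag{1.2}
$$
If $\Lambda\subset\mathbb R^{2d}$, the family $\mathcal G(g,\Lambda):=\{\pi(\lambda)g:\lambda\in\Lambda\}$ is the *Gabor system* with *window* $g$. It is a *Riesz basis*, with bounds $0<k\le K$, if it is total and
$$
k\sum|c_\lambda|^2\le\Big\|\sum c_\lambda\pi(\lambda)g\Big\|^2\le K\sum|c_\lambda|^2\tag{1.3}
$$
for all finite sequences $(c_\lambda)$. The basic example is the indicator function of the unit cube, which gives an orthonormal basis with $\Lambda=\mathbb Z^{2d}$.

Two theorems limit how far this example can be improved; see [BHW] and [Gr]. Suppose $\mathcal G(g,\mathbb Z^{2d})$ is a Riesz basis. The classical Balian–Low theorem says that $|x|g$ and $|\xi|\hat g$ are not both in $L^2$. The *amalgam* Balian–Low theorem, due to Heil (see [BHW]), says that neither $g$ nor $\hat g$ belongs to the Wiener space $W$ of continuous functions with
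$$
\|g\|_W:=\sum_{m\in\mathbb Z^d}\ \sup_{x\in m+[0,1]^d}|g(x)|<\infty.\tag{1.4}
$$
In particular, the window cannot be continuous with compact support.

The second theorem was carried over to symplectic lattices in [GHHK], and to arbitrary sets $\Lambda$ in [AFK] and [GOR]. These extensions, however, replace $W$ by the smaller Feichtinger algebra $M^1$. As far as we know, it has remained undecided whether the original hypothesis suffices, even for lattices, orthonormal bases, and windows of compact support.

Our main result (Theorem 2.3.1) answers this in the negative. *For $d\ge2$ and irrational $\alpha$, a continuous function supported in $[0,2]^d$ generates an orthonormal basis along the lattice*
$$
\Lambda_d:=\{(m+\alpha Nk,\ k):m,k\in\mathbb Z^d\},\qquad Nk:=(k_2,\dots,k_d,0).\tag{1.5}
$$
If $\alpha$ is badly approximable, the window is Hölder continuous of every order $\beta<1/2$. The following lemma shows that the number $1/2$ cannot be raised for any set $\Lambda$. It is a variant of the endpoint theorem in [BCPS], proved in the spirit of [Bat].

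**Lemma 1.1.** *Let $\mathcal G(g,\Lambda)$ be an orthonormal basis, and let the support of $g$ have diameter $D<\infty$. Then*
$$
\|g(\cdot-s)-g\|^2\ge\frac{|s|}{D+|s|}\qquad\text{for all }s\in\mathbb R^d.
$$
*Hence $g$ is not Hölder continuous of any order $\beta>1/2$.*

*Proof.* After translating $\Lambda$ we may assume $0\in\Lambda$. The function $a(z):=|\langle\pi(z)g,g\rangle|^2$ is even. So $\mathcal G(g,-\Lambda)$ is orthonormal, and $\sum_\lambda a(z+\lambda)=\sum_\lambda a(-z-\lambda)=1$. Its closed span therefore contains every $\pi(z)g$, and these vectors are total. Thus $\mathcal G(g,-\Lambda)$ is an orthonormal basis. By (1.2), so is $\mathcal G(f,-\Lambda)$, where $f:=g(\cdot-s)$.

Let $s\ne0$, $u:=s/|s|$, $h:=(u\cdot x)g$, and $c_\lambda:=\langle f,\pi(\lambda)g\rangle$. Writing $\lambda=(t_\lambda,\omega_\lambda)$, we have $c_\lambda=0$ unless $|t_\lambda|\le D+|s|$. Since $(u\cdot x)\pi(\lambda)g=\pi(\lambda)h+(u\cdot t_\lambda)\pi(\lambda)g$, Parseval's identity gives
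$$
\langle(u\cdot x)f,f\rangle=\sum_\lambda\langle g,\pi(-\lambda)f\rangle\langle\pi(-\lambda)f,h\rangle+\sum_\lambda(u\cdot t_\lambda)|c_\lambda|^2 .
$$
The left side is $\langle g,h\rangle+|s|$, and the first sum is $\langle g,h\rangle$. It follows that
$$
|s|\le(D+|s|)\sum_{\lambda\ne0}|c_\lambda|^2\le(D+|s|)\|f-g\|^2.\qquad\square
$$

In Section 3 we treat $d=1$ by a different method. Let $\Lambda\subset\mathbb R^2$ be a lattice of covolume one. We show (Theorem 3.3.1) that the amalgam theorem fails for $\Lambda$ exactly when $\Lambda$ has no non-zero point on the frequency axis. In that case there is an orthonormal basis with a continuous, rapidly decreasing window. There are also Riesz bases, with bounds arbitrarily close to $1$, whose windows are continuous with compact support. For suitable lattices we further obtain an orthonormal basis with
$$
|g(x)|+|\hat g(x)|\le C(1+|x|)^{-3/2},\tag{1.6}
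$$
and this exponent is optimal (Theorem 3.3.2).

## 2. Windows of Compact Support

### 2.1 Sheared lattices

We start from the unit cube and change the window by unitary operators. The first lemma is a familiar fact about wandering vectors; see [DaLa].

**Lemma 2.1.1.** *Let $\Lambda$ be a lattice, let $\mathcal G(g,\Lambda)$ be an orthonormal basis, and let $\mathcal M$ be the von Neumann algebra generated by $\pi(\Lambda)$. If $U$ is a unitary in $\mathcal M$, or in its commutant $\mathcal M'$, then $\mathcal G(Ug,\Lambda)$ is an orthonormal basis.*

*Proof.* For $U\in\mathcal M'$ the new system is the image of the old one under $U$.

Let $U\in\mathcal M$, and set $\tau(A):=\langle Ag,g\rangle$. Both $\tau(\pi(\lambda)\pi(\mu))$ and $\tau(\pi(\mu)\pi(\lambda))$ equal $1$ if $\mu=-\lambda$, and $0$ otherwise. By separate weak continuity, $\tau$ is a trace on $\mathcal M$. Hence $\langle\pi(\lambda)Ug,Ug\rangle=\tau(\pi(\lambda))$, and the new system is orthonormal. Its closed span is invariant under $\mathcal M$, so it contains $U^*Ug=g$ and is the whole space. $\square$

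The next lemma uses the freedom of shifting rows independently, which was studied for cubes in [GLW]. Note that $\Lambda_1=\mathbb Z^2$.

**Lemma 2.1.2.** *If $\mathcal G(h,\Lambda_{d-1})$ is an orthonormal basis, then $\chi_{[0,1)}(x_1)\,h(x_2,\dots,x_d)$ generates an orthonormal basis along $\Lambda_d$.*

*Proof.* Fixing $m_2,\dots,m_d$ and $k_2,\dots,k_d$ in (1.5) selects one element of $\mathcal G(h,\Lambda_{d-1})$. Up to unimodular constants, it is multiplied by the functions $e(k_1x_1)\chi_{[0,1)}(x_1-m_1-\alpha k_2)$, where $m_1,k_1\in\mathbb Z$. These form an orthonormal basis for $L^2(\mathbb R)$. $\square$

### 2.2 Removing the jumps in one variable

Let $d\ge2$, let $\alpha$ be irrational, and write points of $\mathbb R^d$ as $(x,y)$ with $x\in\mathbb R$ and $y\in\mathbb R^{d-1}$. Let $\mathcal N$ be the von Neumann algebra generated by
$$
Tf:=f(x-1,y),\qquad Mf:=e(x)f(x,y),\qquad Vf:=e(y_1)f(x-\alpha,y).\tag{2.1}
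$$

We shall use a unitary of the form $1-P+TP$, the elementary factor of filter bank theory [Vai]. As in Rieffel's construction [Rie], the projection $P$ comes from a continuous field of unit vectors over an irrational rotation. Here the field runs through infinitely many stages, and at stage $n$ the vector is spread over $2^n$ points. The effect is to replace a jump by oscillations whose amplitudes tend to zero.

**Theorem 2.2.1.** *Let $K\subset\mathbb R^{d-1}$ be a closed cube, and let $F$ be continuous on $\mathbb R\times K$ and $1$-periodic in $x$. There are a unitary $U\in\mathcal N$ and a continuous function $F^\sharp$ on $\mathbb R\times K$ such that*
$$
U(\chi_{[0,1)\times K}F)=\chi_{\mathbb R\times K}F^\sharp,
$$
*and the following hold.*

(a) *$F^\sharp(x,y)=0$ unless $0<x<2$.*

(b) *If $F(\cdot,y)=0$, then $F^\sharp(\cdot,y)=0$. If $F(\cdot,y)=F(\cdot,y')$ and $y_1-y_1'\in\mathbb Z$, then $F^\sharp(\cdot,y)=F^\sharp(\cdot,y')$.*

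(c) *If $\alpha$ is badly approximable, then for each $\beta\in(0,1/2)$, $F\in C^\beta$ implies $F^\sharp\in C^\beta$.*

*Proof.* Constants may depend on $\alpha$, $K$, $F$ and $\beta$, but not on $n$. Let $s_k$ denote the fractional part of $k\alpha$.

*Step 1: the intervals.* For $n\ge1$ let
$$
J_n:=\Big(\tfrac14+\tfrac1{4n+4},\ \tfrac14+\tfrac1{4n}\Big).
$$
These are disjoint subintervals of $(1/4,1/2)$. We choose sets $A_n$ of $2^n$ positive integers such that $s_k$ lies in the right half of $J_n$ for $k\in A_n$, and such that $A_n$ lies in an arithmetic progression with at most $C4^n$ terms.

For general $\alpha$, let $A_n$ itself be a progression. Take a first term $k$ with $s_k$ interior to the right half of $J_n$, and a difference $q$ with $s_q$ sufficiently small.

If $\operatorname{dist}(k\alpha,\mathbb Z)\ge c/k$ for all $k\ge1$, we choose instead
$$
A_n\subset[1,CL_n],\qquad L_n:=n^22^n.\tag{2.2}
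$$
This is possible because every arc of length $\ell$ is met by any $C/\ell$ consecutive multiples of $\alpha$. Indeed, for each positive integer $Q$, Dirichlet's theorem gives a reduced fraction with $q\le Q$ and $|q\alpha-p|\le1/Q$. Then $q\ge cQ$, and any $q$ consecutive multiples of $\alpha$ meet every closed arc of length $3/q$.

Next choose $\delta_n>0$ with $\delta_{n+1}\le\delta_n/2$, $\delta_n\le|J_n|/2$, and $\delta_n\le|s_k-s_{k'}|$ for distinct $k,k'\in A_n$. In case (2.2) we take $\delta_n=c'/L_n$ with $c'$ small. Put $a_n:=1/4-\delta_n$. Then the intervals
$$
s_k+(a_n,1/4),\qquad k\in A_n,\ n\ge1,\tag{2.3}
$$
are pairwise disjoint and lie in $(1/2,3/4)$. We also set $A_0:=\{0\}$.

*Step 2: the signs.* Let $\varpi$ be the modulus of continuity of $F$. For signs $\epsilon_k=\pm1$, with $\epsilon_0=1$, put
$$
R_n(x,y,\theta):=2^{-n/2}\sum_{k\in A_n}\epsilon_k\,e(-k\theta)F(x+s_k,y).
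$$
Thus $R_0=F$. We claim that the signs can be chosen so that
$$
\|R_n\|_\infty\le Cn+2^{n/2}\varpi(2^{-n^2}),\qquad n\ge1.\tag{2.4}
$$

This is the argument of Salem and Zygmund [SaZy]. Write $k=k_*+jq$ with $0\le j\le C4^n$. Then $|R_n|$ depends on $\theta$ only through $\theta':=q\theta\bmod1$, with Lipschitz constant at most $C2^{5n/2}$ in $\theta'$. Take a $2^{-n^2}$-net for $(x,y,\theta')\in[0,1]\times K\times[0,1]$ with at most $C2^{(d+1)n^2}$ points. For independent random signs, Hoeffding's inequality gives, at each point,
$$
\operatorname{Prob}(|R_n|>u)\le4\exp\big(-u^2/(4\|F\|_\infty^2)\big).
$$
So some choice of signs has $|R_n|\le Cn$ on the whole net, and (2.4) follows. The sets $A_n$ are disjoint, so these choices do not conflict.

*Step 3: the unitary.* Define functions $\varphi_n$, $n\ge0$, as follows. Let $\varphi_0=1$ on $[0,a_1]$. On $[a_n,a_{n+1}]$, $n\ge1$, let
$$
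\varphi_{n-1}=\cos\vartheta,\qquad\varphi_n=\sin\vartheta,
$$
where $\vartheta$ increases affinely from $0$ to $\pi/2$. All other values are $0$. Then
$$
\sum_n\varphi_n^2=\chi_{[0,1/4)},\qquad\varphi_n\varphi_j=0\quad\text{if }|n-j|>1.
$$
For $n\ge1$, $\varphi_n$ vanishes off $(a_n,1/4)$ and has Lipschitz constant at most $\pi/\delta_{n+1}$.

Let $\Phi_n$ be multiplication by the $1$-periodic extension of $\varphi_n(x)$. It is a Borel function of $M$, so $\Phi_n\in\mathcal N$. The operator
$$
V_k:=T^{-\lfloor k\alpha\rfloor}V^k,\qquad V_kf=e(ky_1)f(x-s_k,y),
$$
is also in $\mathcal N$. Set
$$
Y:=\sum_{n\ge0}2^{-n/2}\sum_{k\in A_n}\epsilon_kV_k\Phi_n.\tag{2.5}
$$
The intervals (2.3) and $[0,1/4)$ are disjoint modulo $1$, so the terms in (2.5) have orthogonal ranges. Hence the series converges strongly, and
$$
\|Yf\|^2=\sum_n\|\Phi_nf\|^2=\|\chi_{[0,1/4)+\mathbb Z}(x)f\|^2 .
$$
Thus $Y$ is a partial isometry in $\mathcal N$, and it commutes with $T$. It follows that $P:=YY^*$ is a projection commuting with $T$, and that
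$$
U:=1-P+TP
$$
is a unitary in $\mathcal N$.

*Step 4: continuity.* Let $f:=\chi_{[0,1)\times K}F$. None of the operators moves $y$, so $Uf=0$ for $y\notin K$. For $y\in K$,
$$
Y^*f(x,y)=\sum_j\varphi_j(x)R_j(x,y,y_1).
$$
Consequently $Pf=\sum_{n\ge0}\sum_{k\in A_n}H_k$, where, for $k\in A_n$,
$$
H_k(x+s_k,y):=2^{-n/2}\epsilon_k\,e(ky_1)\,\varphi_n(x)\sum_{|j-n|\le1}\varphi_j(x)R_j(x,y,y_1).\tag{2.6}
$$

The function $H_0$ is continuous on $[0,1]\times K$. It equals $F$ for $0\le x\le a_1$ and vanishes for $x\ge1/4$. For $n\ge1$, each $H_k$ is continuous and vanishes when $x$ is outside its interval (2.3). By (2.4), $\max_{k\in A_n}\|H_k\|_\infty\to0$. Since the intervals are disjoint, the series converges uniformly.

Its sum $p$ is therefore continuous on $[0,1]\times K$, equal to $F$ for $x\le a_1$, and equal to $0$ for $x\ge3/4$. The function $Uf$ is given by
$$
F^\sharp(x,y)=\begin{cases}F(x,y)-p(x,y),&0\le x<1,\\ p(x-1,y),&1\le x<2,\\0,&\text{otherwise.}\end{cases}\tag{2.7}
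$$
This vanishes near $x=0$ and near $x=2$. Near $x=1$ it equals $F$, by periodicity. So $F^\sharp$ is continuous. Properties (a) and (b) are read off from (2.6) and (2.7).

*Step 5: Hölder estimates.* Assume (2.2), let $F\in C^\beta$, and let $[\,\cdot\,]_\beta$ denote the Hölder seminorm. For $j\ge1$, (2.4) gives $\|R_j\|_\infty\le Cj$. Bernstein's inequality then gives $\|\partial_\theta R_j\|_\infty\le CjL_j$. For fixed $\theta$, the seminorm of $R_j$ in $(x,y)$ is at most $2^{j/2}[F]_\beta$. Hence
$$
[R_j(x,y,y_1)]_\beta\le C\big(jL_j^\beta+2^{j/2}\big).
$$
For $n\ge1$, the factors $e(ky_1)\varphi_n\varphi_j$ in (2.6) are bounded by $1$ and have Lipschitz constants at most $CL_n$. Since $\beta<1/2$, we get
$$
[H_k]_\beta\le C2^{-n/2}\big(nL_n^\beta+2^{n/2}\big)\le C .
$$
Also $H_0$ is in $C^\beta$ on $[0,1]\times K$. At most one $H_k$ is non-zero at any given point, so $[p]_\beta\le2\sup_k[H_k]_\beta<\infty$. Now (c) follows from (2.7). $\square$

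### 2.3 Iteration over the variables

**Theorem 2.3.1.** *Let $d\ge2$ and let $\alpha$ be irrational. There is a continuous function $g$ on $\mathbb R^d$, supported in $[0,2]^d$, such that $\mathcal G(g,\Lambda_d)$ is an orthonormal basis for $L^2(\mathbb R^d)$. If $\alpha$ is badly approximable, then $g$ may be chosen in $\bigcap_{0<\beta<1/2}C^\beta(\mathbb R^d)$.*

*Proof.* With $x=x_1$ and $y=(x_2,\dots,x_d)$, the operators (2.1) belong to $\pi(\Lambda_d)$. They correspond to $(m,k)=(e_1,0)$, $(0,e_1)$ and $(0,e_2)$, where $e_j$ are the standard basis vectors. So $\mathcal N\subset\mathcal M$.

Let first $d=2$. By Lemma 2.1.2, the unit square generates an orthonormal basis along $\Lambda_2$. Apply Theorem 2.2.1 with $F=1$ and $K=[0,1]$. By Lemma 2.1.1, the window
$$
g_1=F_1(x_1,x_2)\,\chi_{[0,1)}(x_2),\qquad F_1:=F^\sharp,
$$
also generates an orthonormal basis. By (b), $F_1(\cdot,0)=F_1(\cdot,1)$, so $F_1$ extends continuously with period $1$ in $x_2$. It vanishes unless $0<x_1<2$.

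Now interchange the two variables. The operators (2.1) become $\pi(z)$ for
$$
z=(0,1;0,0),\qquad(0,0;0,1),\qquad(0,\alpha;1,0).
$$
For $\lambda=(m_1+\alpha k_2,m_2;k_1,k_2)\in\Lambda_2$, the corresponding values of $[z,\lambda]$ are $-k_2$, $m_2$ and $m_1$. These are integers, so by (1.2) the three operators lie in $\mathcal M'$.

Apply Theorem 2.2.1 to $F_1$, with $x=x_2$, $y=x_1$ and $K=[0,2]$. We obtain a unitary $U'\in\mathcal M'$, and $g:=U'g_1$ generates an orthonormal basis by Lemma 2.1.1. The function $g$ is continuous on $[0,2]\times\mathbb R$. By (a) and (b) it vanishes outside $(0,2)^2$. Hence it is continuous on $\mathbb R^2$.

For $d>2$, let $h$ be the window already constructed for $\Lambda_{d-1}$. By Lemma 2.1.2, $\chi_{[0,1)}(x)h(y)$ generates an orthonormal basis along $\Lambda_d$. Apply Theorem 2.2.1 with $F(x,y)=h(y)$ and $K=[0,2]^{d-1}$, and then Lemma 2.1.1. Since $h$ vanishes on $\partial K$, the new window is continuous on $\mathbb R^d$.

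The Hölder statement follows from (c) at each step. $\square$

Irrationality is necessary here. We use the theorem of [AFK] (see also [GOR]) that a window in $M^1(\mathbb R^d)$, in particular a Schwartz function, generates no Gabor Riesz basis.

**Proposition 2.3.2.** *Let $\Lambda\subset\mathbb R^{2d}$ be a lattice whose set of time coordinates $\{t_\lambda\}$ is discrete. Then no $g\in W$ generates a Riesz basis along $\Lambda$. This applies to $\Lambda_d$ when $\alpha$ is rational.*

*Proof.* The time coordinates form a lattice in $\mathbb R^d$, and the frequencies above each of them form a coset of one fixed lattice. If $h$ is supported in a unit cube, Bessel's inequality for Fourier series therefore gives
$$
\Big(\sum_\lambda|\langle f,\pi(\lambda)h\rangle|^2\Big)^{1/2}\le C_\Lambda\|h\|_\infty\|f\|.
$$
Summing over cubes, we get the same estimate for general $h$, with $\|h\|_W$ in place of $\|h\|_\infty$. So the windows which generate Riesz bases form an open subset of $W$. This subset misses the dense subspace $C_c^\infty$, and hence is empty. $\square$

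## 3. Windows on the Line

### 3.1 The Zak transform of a lattice

Let $d=1$ and $\Lambda=A\mathbb Z^2$ with $A\in SL_2(\mathbb R)$. We recall some standard facts from [Gr, Chapters 8 and 9].

There is a unitary *metaplectic* operator $U_A$ with $U_A\pi(z)U_A^{-1}=\pi(Az)$. It is a product of dilations, Fourier transforms, and multiplications by chirps $e(cx^2)$. So it preserves the Schwartz space $\mathcal S$ and commutes with the reflection $x\mapsto-x$. Let $\Theta$ be the even tempered distribution $U_A\sum_n\delta_n$, and put
$$
Zf(z):=\langle f,\pi(z)\Theta\rangle .
$$
Up to a unimodular factor, this is the usual Zak transform of $U_A^{-1}f$, evaluated at $A^{-1}z$. It is *quasi-periodic*:
$$
Zf(z+\lambda)=(-1)^{mn}e([z,\lambda]/2)\,Zf(z),\qquad\lambda=A(m,n).
$$
The map $Z$ extends to a unitary from $L^2(\mathbb R)$ onto the quasi-periodic functions which are square integrable over $\mathbb R^2/\Lambda$. It maps $\mathcal S$ onto the smooth ones, and
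$$
Z(\pi(w)f)(z)=e([w,z]/2)\,Zf(z-w).\tag{3.1}
$$
The system $\mathcal G(g,\Lambda)$ is a Riesz basis with bounds $k,K$ if and only if $k\le|Zg|^2\le K$ almost everywhere.

We write $\|f\|_\Lambda:=\|Zf\|_\infty$. Its square is the best upper bound in (1.3) for the window $f$. Consequently
$$
\|\pi(w)f\|_\Lambda=\|f\|_\Lambda,\qquad\|U_Sf\|_{S\Lambda}=\|f\|_\Lambda\quad(S\in SL_2(\mathbb R)).\tag{3.2}
$$

Fix $r>0$ so that the $\Lambda$-translates of the square $B:=[-4r,4r]^2$ are disjoint. For a smooth $F$ supported in the interior of $B$, let $g_F\in\mathcal S$ be the function whose Zak transform is $F$ on $B$ and $0$ off $B+\Lambda$.

**Lemma 3.1.1.** *Put $k_x(t):=\int F(t,\omega)e(\omega x-t\omega/2)\,d\omega$. Then*
$$
|g_F(x)|\le\|\overline{k_x}\|_\Lambda.\tag{3.3}
$$
*If $H$ is smooth and supported in the interior of $B$, and $c\in C_c^\infty(\mathbb R)$ is real, then for $F(t,\omega)=c(t)H(t,\omega)$ and every $n$,*
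$$
|g_F(x)|\le C_{H,n}\|c\|_\Lambda(1+|x|)^{-n}.\tag{3.4}
$$

*Proof.* For $\phi\in\mathcal S$ we have $\langle g_F,\phi\rangle=\int F\,\overline{Z\phi}$. So $g_F=\int F(z)\pi(z)\Theta\,dz$. The operator $\int F(z)\pi(z)\,dz$ sends $f$ to $\int k_x(t)f(x-t)\,dt$, and its kernel is a Schwartz function. Since $\Theta$ is even,
$$
g_F(x)=\langle\pi(x,0)\Theta,\overline{k_x}\rangle=\overline{Z(\overline{k_x})(x,0)},
$$
which gives (3.3).

If $F=cH$, then $\overline{k_x(t)}=\int m(x,\eta)e(\eta t)c(t)\,d\eta$, where $m\in\mathcal S(\mathbb R^2)$ depends only on $H$. By (3.2), $\|\overline{k_x}\|_\Lambda\le\|c\|_\Lambda\int|m(x,\eta)|\,d\eta$, and (3.4) follows. $\square$

### 3.2 Estimates for a step

Fix a smooth non-decreasing function $b$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Put $b_\delta(t):=b(t/\delta)$.

The estimates below are a form of Oskolkov's theorem [Osk], that periodic Schrödinger evolution makes data of bounded variation continuous at irrational times. We include a proof of the version we need.

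**Lemma 3.2.1.** *Let $(t,q)$ be a primitive vector of $\Lambda$ with $q>0$, and let $0<|t|\le\delta'\le\delta\le1/q$. Then $\|b_{\delta'}-b_\delta\|_\Lambda\le Cq^{-1/2}$, where $C$ depends only on $b$.*

*Proof.* Put $\varepsilon:=qt$, $u:=q\delta'$ and $v:=q\delta$, so that $|\varepsilon|\le u\le v\le1$. We apply three metaplectic operators.

The dilation $f\mapsto q^{-1/2}f(\cdot/q)$ takes $(t,q)$ to $(\varepsilon,1)$, and it takes our function to $q^{-1/2}(b_u-b_v)$. The Fourier multiplier $e(\varepsilon\xi^2/2)$ then takes $(\varepsilon,1)$ to $(0,1)$. Finally, a chirp, which does not change absolute values, takes the resulting lattice to $\mathbb Z^2$.

Since $\|f\|_{\mathbb Z^2}\le\sup_x\sum_n|f(x+n)|$, it suffices by (3.2) to prove $|w(x)|\le C/(1+x^2)$, where
$$
\hat w(\xi):=e(\varepsilon\xi^2/2)\,\widehat{(b_u-b_v)}(\xi).
$$
The function $w$ is the convolution of $b_u-b_v$, which has variation at most $2$, with a Fresnel kernel. The integrals of that kernel over intervals are bounded by an absolute constant. So $|w|\le C$.

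Next let $m\in\mathcal S$ be the Fourier transform of $b'$. Then
$$
\hat w(\xi)=-\frac1{2\pi i}\int_u^vm'(s\xi)\,e(\varepsilon\xi^2/2)\,ds .
$$
Differentiating twice in $\xi$, we find
$$
x^2|w(x)|\le C\|\hat w''\|_1\le C\int_u^v\Big(s+\frac{|\varepsilon|}s+\frac{\varepsilon^2}{s^3}\Big)ds\le C.\qquad\square
$$

**Proposition 3.2.2.** *Suppose $\Lambda$ contains no point $(0,\omega)$ with $\omega\ne0$. Then $\|b_{\delta'}-b_\delta\|_\Lambda\to0$ as $\delta,\delta'\to0$.*

*Proof.* Let $Q(\delta):=\min\{|\omega|:(t,\omega)\in\Lambda\setminus\{0\},\ |t|\le\delta\}$. By hypothesis, $Q(\delta)\to\infty$ as $\delta\to0$. Let $0<\delta'<\delta$, with $Q(\delta)>0$.

For each $s\in[\delta',\delta]$, Minkowski's theorem gives a primitive $(t,q)\in\Lambda$ with $|t|\le s$ and $Q(\delta)\le q\le1/s$. Only finitely many vectors occur, and their intervals $[|t|,1/q]$ cover $[\delta',\delta]$. We may therefore divide $[\delta',\delta]$ into subintervals, each contained in the interval of a different vector.

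At most nine of these vectors have $2^j\le q<2^{j+1}$. Indeed, they lie in the rectangle $[-2^{-j},2^{-j}]\times[0,2^{j+1}]$, which has area $4$, and no two are parallel. When they are ordered by angle, consecutive ones span non-overlapping triangles with the origin, each of area at least $1/2$.

Summing Lemma 3.2.1 over the subintervals gives $\|b_{\delta'}-b_\delta\|_\Lambda\le CQ(\delta)^{-1/2}$. $\square$

### 3.3 The limiting windows

The usual Zak transform of $e^{-\pi x^2}$ is a non-vanishing smooth factor times a theta function, with one simple zero per period. By (3.1), there is therefore a $\phi\in\mathcal S$ such that $Z\phi$ vanishes exactly on $\Lambda$, and $|Z\phi(z)|$ is comparable to $|z|$ near $0$. Set
$$
\Psi:=Z\phi/|Z\phi|.
$$
This function is quasi-periodic, unimodular and smooth off $\Lambda$, and
$$
|\partial^\gamma\Psi(z)|\le C_\gamma|z|^{-|\gamma|}\qquad\text{on }B\setminus\{0\}.\tag{3.5}
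$$

In [BCGP], the singularity of a unimodular Zak transform is reshaped in order to trade decay against smoothness. We shall spread it along a segment parallel to the frequency axis.

**Theorem 3.3.1.** *For a lattice $\Lambda\subset\mathbb R^2$ of covolume one, the following are equivalent.*

(i) *$\Lambda$ contains no point $(0,\omega)$ with $\omega\ne0$.*

(ii) *Some $g\in W$ generates a Riesz basis along $\Lambda$.*

(iii) *Some continuous $g$, with $g(x)=O(|x|^{-n})$ for every $n$, generates an orthonormal basis along $\Lambda$.*

(iv) *For every $\varepsilon\in(0,1)$, some continuous function of compact support generates a Riesz basis along $\Lambda$ with bounds $1\pm\varepsilon$.*

*Proof.* Each of (iii) and (iv) implies (ii). If (i) fails, then the time coordinates of $\Lambda$ are discrete, and (ii) fails by Proposition 2.3.2. It remains to derive (iii) and (iv) from (i).

The square $B$ with the ray $\{(t,0):t\ge0\}$ removed is simply connected. On this set $\Psi=e(\theta)$, with $\theta$ smooth and real. Let $\kappa$ be a smooth real function which is $0$ near the ray, and $1$ where $t\le-r$ or $|\omega|\ge r$. Then $\Psi_0:=e(\kappa\theta)$ is smooth and unimodular on all of $B$. It equals $\Psi$ where $t\le-r$ or $|\omega|\ge r$. Using the opposite ray, we get a smooth unimodular $\Psi_1$ on $B$ which equals $\Psi$ where $t\ge r$ or $|\omega|\ge r$.

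For $0<\delta\le r$ define, on $B$,
$$
G_\delta(t,\omega):=\Psi_0+b_\delta(t)(\Psi_1-\Psi_0).
$$
This agrees with $\Psi$ outside $[-r,r]^2$. So it extends to a smooth quasi-periodic function which equals $\Psi$ off $B+\Lambda$. Let $g_\delta:=Z^{-1}G_\delta\in\mathcal S$.

As $\delta\to0$, $G_\delta$ converges boundedly almost everywhere to a function $G$. On $B$, the limit is $\Psi_0$ for $t<0$ and $\Psi_1$ for $t>0$. Thus $|G|=1$ almost everywhere, and $g:=Z^{-1}G$ generates an orthonormal basis. Moreover $g_\delta\to g$ in $L^2$.

Take $\zeta\in C_c^\infty(-2r,2r)$ equal to $1$ on $[-r,r]$, and put $H:=\zeta(t)(\Psi_1-\Psi_0)$. This is smooth and supported in the interior of $B$, and $G_{\delta'}-G_\delta=(b_{\delta'}-b_\delta)H$ on $B$. By (3.4) and Proposition 3.2.2,
$$
\sup_x\,(1+|x|)^n|g_{\delta'}(x)-g_\delta(x)|\to0\qquad\text{as }\delta,\delta'\to0,
$$
for every $n$. Hence $g$ is continuous and rapidly decreasing, which proves (iii).

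For (iv), note that $G$ is Lipschitz in the variable $\omega$, uniformly on bounded sets. Applying (3.1) on a bounded fundamental domain, we get
$$
\|\pi(0,\eta)g-g\|_\Lambda\le C|\eta|.
$$
The function $g^R(x):=\zeta(x/R)g(x)$ is continuous with compact support, and $g^R=\int\hat\zeta(\eta)\pi(0,\eta/R)g\,d\eta$. Since $\int\hat\zeta=1$, it follows that $\|Zg^R-G\|_\infty\le C/R$. For large $R$ this gives (iv). $\square$

If the singularity is left at a point, we obtain decay on both sides of the Fourier transform. Up to metaplectic operators and shifts, the window $Z^{-1}\Psi$ is the orthogonalized Gaussian studied in [RZE]. The gain comes from square-root cancellation in theta sums, as in [HaLi].

**Theorem 3.3.2.** *Suppose $|t\omega|\ge c>0$ for all non-zero $(t,\omega)\in\Lambda$. Then $g:=Z^{-1}\Psi$ generates an orthonormal basis and satisfies (1.6). In particular, both $g$ and $\hat g$ belong to $W$. There is no lattice for which the window of a Riesz basis satisfies (1.6) with $3/2$ replaced by a larger number.*

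*Proof.* Let $\sigma$ be smooth, supported in the interior of $B$, and equal to $1$ near $0$. Put
$$
F_j(z):=\big(\sigma(2^jz)-\sigma(2^{j+1}z)\big)\Psi(z),\qquad j\ge0.
$$
Then $g$ is the sum of a Schwartz function and the $L^2$-convergent series $\sum_jg_{F_j}$. By (3.5), the functions $F_j(2^{-j}z)$ have derivatives of each order bounded uniformly in $j$.

For $F=F_j$, the kernel in Lemma 3.1.1 satisfies $\overline{k_x(t)}=2^{-j}h(2^jt)$, where
$$
\overline{h(t)}=\int F_j(2^{-j}t,2^{-j}\omega)\,e(-4^{-j}t\omega/2)\,e(2^{-j}x\omega)\,d\omega .
$$
The function $h$ is supported in $[-4r,4r]$. Integration by parts gives $\|h\|_{C^2}\le C(1+2^{-j}|x|)^{-2}$. By (3.2),
$$
\|\overline{k_x}\|_\Lambda=2^{-3j/2}\|h\|_{\Lambda'},\qquad\Lambda':=\{(2^jt,2^{-j}\omega):(t,\omega)\in\Lambda\}.
$$

The non-zero points of $\Lambda'$ have length at least $\sqrt{2c}$, for every $j$. The quantity $|\langle h,\pi(t,\omega)h\rangle|$ vanishes for $|t|>8r$ and is at most $C\|h\|_{C^2}^2(1+|\omega|)^{-2}$. Schur's test for the Gram matrix now gives $\|h\|_{\Lambda'}\le C\|h\|_{C^2}$. By (3.3),
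$$
\sum_j|g_{F_j}(x)|\le C\sum_j2^{-3j/2}(1+2^{-j}|x|)^{-2}\le C(1+|x|)^{-3/2},
$$
and the series converges uniformly.

The Fourier transform is the metaplectic operator of the rotation $J(t,\omega)=(\omega,-t)$. The lattice $J\Lambda$ satisfies the same hypothesis, and the Zak transform of $\hat g$ relative to it is $\Psi\circ J^{-1}$. So the same argument applies to $\hat g$.

A larger exponent would put both $xg$ and $\xi\hat g$ in $L^2$. This condition is preserved by metaplectic operators, so the classical Balian–Low theorem excludes it for every planar lattice; see [GHHK]. $\square$

**Examples 3.3.3.**

(i) Take $\alpha=\sqrt2$ in Theorem 2.3.1. There is a function $g$ supported in $[0,2]^2$, Hölder continuous of all orders below $1/2$, such that
$$
e(k_1x_1+k_2x_2)\,g(x_1-m_1-\sqrt2\,k_2,\ x_2-m_2),\qquad m,k\in\mathbb Z^2,
$$
is an orthonormal basis for $L^2(\mathbb R^2)$. By Proposition 2.3.2, no continuous window of compact support has this property when $\sqrt2$ is replaced by a rational number.

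(ii) Let $\Lambda$ be $\mathbb Z^2$ rotated through an angle $\theta\in[0,\pi/2)$. By Theorem 3.3.1, the amalgam Balian–Low theorem holds for $\Lambda$ if and only if $\tan\theta$ is rational.

(iii) The lattice $8^{-1/4}\{(m+n\sqrt2,\ m-n\sqrt2):m,n\in\mathbb Z\}$ has covolume one, and $|t\omega|\ge8^{-1/2}$ at its non-zero points. So Theorem 3.3.2 applies to it. For a rectangular lattice, in contrast, the amalgam theorem rules out any exponent greater than $1$ in place of $3/2$ in (1.6).

*Remark.* We have not decided whether the Hölder order $1/2$ itself can be attained in Theorem 2.3.1. For $d\ge2$ our results settle the family (1.5), but they do not classify all lattices.
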